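\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bV}{\mathbf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Scaling-critical charge transfer Hamiltonians]{Strichartz Estimates for Wave Equations with Scaling-Critical Charge Transfer Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global Strichartz estimates, the energy bound and scattering for the wave equation in $\R^n$, $n\ge3$, with finitely many moving potentials. For straight trajectories the potentials need only lie in the critical space $L^{n/2}$. We also allow trajectories that separate arbitrarily slowly and have no asymptotic velocities. For these, $L^{n/2}$ suffices at regularity $\dot H^{1/2}$, and a scale-invariant pointwise bound suffices at the energy level. A counterexample in $\R^3$ shows that $L^{3/2}$ does not suffice for curved trajectories at the energy level. The scattering states have codimension equal to the number of bound states, and every other solution grows exponentially.
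\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\partial_{tt}u-\Delta u+\bV u=F,\qquad \bV(t,x)=\sum_{j=1}^mV_j\big(t,x-y_j(t)\big),
\end{equation}
on $[0,\infty)\times\R^n$, $n\ge3$. It describes small perturbations of $m$ solitons that move apart.

\subsection{Historical background}
For the free equation, the Strichartz estimates including the endpoint are in Keel--Tao \cite{KT}. Beceanu and Goldberg \cite{BG} treated a stationary potential in $\R^3$ of critical Kato class, using reversed norms in which time is integrated first. For the Schr\"odinger equation, the charge transfer model was studied by Rodnianski, Schlag and Soffer \cite{RSS}, and stationary potentials in $L^{n/2}$ by Mizutani \cite{Miz}, among others.

The closest work to ours is by Chen \cite{C1}. He proved Strichartz estimates for scattering states of \eqref{eq} when $n=3$, $y_j=v_jt$ with distinct $|v_j|<1$, $V_j=O(\jp x^{-\alpha})$ with $\alpha>3$, and zero energy is regular. In \cite{C2} he treated one such potential on a trajectory with $|y(t)-vt|\lesssim\jp t^{-\beta}$, $\beta>1$. For the Klein--Gordon equation, Chen and Jendrej constructed exponential dichotomies \cite{CJ1} and proved Strichartz estimates \cite{CJ2}. The latter are for smooth, exponentially decaying potentials whose accelerations are small and integrable in time. Metcalfe, Sterbenz and Tataru \cite{MST} proved local energy decay and an exponential trichotomy for slowly varying perturbations of the wave operator in $\R^3$ concentrated around one fixed center. Their decay condition on the potential is essentially \eqref{dini} below.

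\subsection{Charge transfer model and main results}
Fix $\ell<1$. We call a curve in $\R^n$ \emph{time-like} if it is $\ell$-Lipschitz.

\begin{defn}\label{model}
Equation \eqref{eq} is a \emph{charge transfer model} if the following hold.
\begin{itemize}
\item[(H1)] Each $y_j$ is time-like, and $|y_i(t)-y_j(t)|\to\infty$ for $i\neq j$.
\item[(H2)] Each $V_j$ is real and $|V_j(t,x)|\le W_j(x)$ with $W_j\in L^{n/2}$.
\item[(H3)] For each $j$, every sequence $t_k\to\infty$ has a subsequence along which $y_j(t_k+t)-y_j(t_k)\to vt$ locally uniformly and $V_j(t_k+t,x)\to U(x)$ in $L^1_{\rm loc}(\R^{1+n})$, for some $v$ and $U$.
\end{itemize}
We write $\Omega_j$ for the set of these limit pairs $(v,U)$, and put
\[
H_{v,U}=-\Delta+(v\cdot\nabla)^2+U,\qquad\gamma=(1-|v|^2)^{-1/2}.
\]
\emph{Zero is regular} if $H_{v,U}$ has trivial kernel in $\dot H^1$ for all $j$ and all $(v,U)\in\Omega_j$.
\end{defn}

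Stretching the direction of $v$ by the factor $\gamma$ turns $H_{v,U}$ into the Schr\"odinger operator used in \cite{C1}. Condition (H3) holds if $V_j$ is independent of $t$ and $\ddot y_j\to0$. It also holds if such a $V_j$ is Lorentz contracted according to its current velocity. The velocities need not converge.

Let $\cH^s=\dot H^s\times\dot H^{s-1}$ and $u[t]=(u(t),u_t(t))$. We work in three regimes.
\begin{itemize}
\item[(A)] $s=1$, the $y_j$ are straight lines with distinct velocities $v_j$, and $V_j=V_j(x)$ is any real function in $L^{n/2}$.
\item[(B)] $s=1$, the model is as in Definition \ref{model}, and
\begin{equation}\label{dini}
\sum_{k\in\mathbb Z}4^k\|W_j\|_{L^\infty(2^k\le|x|\le2^{k+1})}<\infty .
\end{equation}
\item[(C)] $s=\frac12$, and the model is as in Definition \ref{model}.
\end{itemize}
A \emph{solution} has $u[\cdot]\in C([0,\infty);\cH^s)$ and $u(t,x+y_j(t))\in L_x^{2n/(n-2)}L^2_t$ on bounded time intervals. The second condition is automatic if $s=1$. We will see that there is a unique solution whenever
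\[
D:=\|u[0]\|_{\cH^s}+\|F\|_{L^1([0,\infty);\dot H^{s-1})}<\infty .
\]

\begin{defn}[Scattering states]\label{scat}
Let $\kappa\ge0$ and let $\phi\in\dot H^1$ solve $H_{v,U}\phi=-\gamma^2\kappa^2\phi$. We call $\psi=e^{-\kappa\gamma^2v\cdot x}\phi$ a \emph{mode} of $(v,U)$ with rate $\kappa$. Fix finite sets $\cZ_j\subset L^1\cap L^2$ such that no nonzero mode of a pair in $\Omega_j$ is orthogonal to all of $\cZ_j$. Put
\[
\ba(t)=\Big(\int u(t,x+y_j(t))\zeta(x)\,dx\Big)_{1\le j\le m,\ \zeta\in\cZ_j}.
\]
A solution is a \emph{scattering state} if $\ba(t)\to0$ as $t\to\infty$.
\end{defn}

Such sets $\cZ_j$ always exist (Section \ref{sec:frozen}). In regime (A) with zero regular, one may take a basis of modes. For a potential at rest, the condition then says that the projection onto the bound states tends to zero.

We call $(p,r)$ \emph{admissible} if $2\le p\le\infty$, $r<\infty$, and
\[
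\frac1p+\frac nr=\frac n2-s,\qquad \frac2p+\frac{n-1}r\le\frac{n-1}2 .
\]
For $s=1$ and $n\ge4$ this includes the endpoint $L^2_tL_x^{2n/(n-3)}$.

\begin{thm}[Strichartz estimates and energy bound]\label{main}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and let zero be regular. Then for every admissible $(p,r)$, every scattering state satisfies
\begin{equation}\label{str}
\|u\|_{L^p([0,\infty);L^r)}+\sup_{t\ge0}\|u[t]\|_{\cH^s}\lesssim\|u[0]\|_{\cH^s}+\|F\|_{L^1\dot H^{s-1}} .
\end{equation}
\end{thm}

\begin{thm}[Scattering]\label{dich}
Under the same assumptions, the number $N_j$ of negative eigenvalues of $H_{v,U}$ is the same for all $(v,U)\in\Omega_j$. Let $N=\sum N_j$.
\begin{itemize}
\item[(i)] The scattering states are defined by the vanishing of $N$ bounded linear functionals of $(u[0],F)$. These functionals are linearly independent already for $F=0$.
\item[(ii)] For each scattering state there is a free wave $u_+$ with $\|u[t]-u_+[t]\|_{\cH^s}\to0$.
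\item[(iii)] There is $\eta>0$ such that every other solution has $\limsup_{t\to\infty}e^{-\eta t/2}\|u[t]\|_{\cH^s}=\infty$.
\end{itemize}
\end{thm}

Thus the class of scattering states does not depend on the $\cZ_j$, and no larger class obeys \eqref{str}. In \cite{C1} the scattering condition is imposed in the Lorentz frame of each potential. Those states have bounded energy by \cite[Theorem 1.7]{C1}, so they are among ours. For $n=3$, regime (A) therefore replaces the decay $\jp x^{-3-\epsilon}$ in the main theorem of \cite{C1} by $V_j\in L^{3/2}$.

The next result needs no spectral hypothesis. It applies to the potentials $O(|x|^{-4})$ arising from multi-solitons of the focusing energy-critical equation, which have zero modes. An estimate of this form for the Klein--Gordon equation is in \cite{CJ2}.

\begin{thm}[Estimates without spectral assumptions]\label{free}
Assume \textup{(B)}, or \textup{(C)}, or \textup{(A)} with $n\ge4$. For admissible $(p,r)$, every solution satisfies, uniformly in $T>0$,
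\[
\|u\|_{L^p([0,T];L^r)}+\sup_{0\le t\le T}\|u[t]\|_{\cH^s}\lesssim D+\|\ba\|_{L^2[0,T]} .
\]
\end{thm}

The other space-time estimates of \cite{C1} extend to regime (B).

\begin{cor}[Reversed estimates and local energy decay]\label{three}
Let $n=3$, assume \textup{(B)}, and let zero be regular. Let $\mathcal X$ be an iterated weighted Lebesgue space with exponents in $[2,\infty]$. If $\|u\|_{\mathcal X}$, or $\|\nabla_{t,x}u\|_{\mathcal X}$, is $\lesssim\|u[0]\|_{\cH^1}$ for free waves, then it is $\lesssim D$ for scattering states. In particular, for every time-like curve $z$,
\begin{equation}\label{rev}
\sup_x\int_0^\infty|u(t,x+z(t))|^2\,dt\lesssim D^2 .
\end{equation}
\end{cor}

This also covers the local energy decay and the $L^2_tL^\infty_rL^p_\omega$ estimate of \cite{C1}. Finally, the hypotheses cannot simply be dropped or merged.

\begin{thm}[Sharpness]\label{sharp}
\textup{(i)} Assume \textup{(B)} with bounded $W_j$. If zero is not regular, then \eqref{str} fails for scattering states for every admissible pair with $p<\infty$.

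\textup{(ii)} There are an arbitrarily small smooth $V\in L^{3/2}\cap L^\infty(\R^3)$ and a smooth time-like $y$ with $y,\dot y,\ddot y\to0$ such that $u_{tt}-\Delta u+V(x-y(t))u=0$ has a solution in $\cH^1$ with unbounded energy. Here zero is regular and $N=0$.

\textup{(iii)} Estimate \eqref{rev} fails for the stationary potential $-\epsilon\jp x^{-2}/\log(2+|x|)$, which lies in $L^{3/2}(\R^3)$ and only just violates \eqref{dini}.
\end{thm}

We do not decide whether an example as in (ii) exists for $n\ge4$.

\subsection{Main ideas}
As in Rodnianski--Schlag \cite{RS} and in \cite{C1}, we derive Strichartz estimates from local decay. Instead of a decomposition into channels, we view Duhamel's formula as an equation $Lg=h$ in space-time $L^2$. The dyadic argument of Tomas and Stein shows that $L$ is bounded for $L^{n/2}$ potentials on arbitrary time-like curves. At late times $L$ is locally close to a convolution operator. We patch these together by the local principle of Simonenko, in the spirit of the method of limit operators \cite{RRS}, and compute the Fredholm index of $L$. The link between indices and dichotomies goes back to Palmer \cite{Pal}, and the condition on $\cZ_j$ is the Hautus test of control theory.

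This settles regime (C). To reach the energy level we absorb the small, rough part of the potential into the free evolution. For straight lines this works because a potential does not change the time frequency in its own frame. Acceleration destroys this property, and a Knapp example then gives Theorem \ref{sharp}(ii).

\subsection*{Notation}
We write $\Box=\partial_{tt}-\Delta$, $\partial=\nabla_{t,x}$ and $q=\frac{2n}{n-2}$. The letters $\lambda,\mu,\rho$ are dyadic, and $u_\lambda=P_\lambda u$ is the spatial Littlewood--Paley projection. The function $GF$ is the solution of $\Box u=F$ whose dyadic pieces tend to zero in energy as $t\to-\infty$. An operator is \emph{causal} if its output up to time $T$ depends only on its input up to time $T$. A function \emph{scatters} if it approaches a free wave in $\cH^s$ as $t\to\infty$. We fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.

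\subsection*{Organization}
Section \ref{sec:free} contains the free estimates and Section \ref{sec:local} the analysis of $L$. The Strichartz estimates are proved in Section \ref{sec:str}, scattering in Section \ref{sec:scat}, and Theorem \ref{sharp} in Section \ref{sec:sharp}.

\section{Estimates along Time-like Curves}\label{sec:free}

For a time-like curve $y$ on $\R$ put $\tau_yu(t,x)=u(t,x+y(t))$ and
\[
\|u\|_{L^a_xL^b_t[y]}=\|\tau_yu\|_{L^a_xL^b_t},\qquad Z_y=L^q_xL^2_t[y],\qquad Z'_y=L^{q'}_xL^2_t[y].
\]
All constants in this section are uniform in the curves $y$ and $z$.

From now on $p=2$ if $n\ge4$, and $p\in(2,6]$ is fixed if $n=3$. Define $r_0$ by $\frac2p+\frac{n-1}{r_0}=\frac{n-1}2$, let $\beta=\frac n2-\frac n{r_0}-\frac1p$, and put
\begin{align*}
\|u\|_{S^s}^2&=\sum_\lambda\lambda^{2s-2}\big(\|\partial u_\lambda\|^2_{L^\infty_tL^2_x}+\lambda^{-2\beta}\|\partial u_\lambda\|^2_{L^p_tL^{r_0}_x}\big),\\
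\|u\|_{\cR^s}^2&=\sup_z\sum_\lambda\lambda^{2s-3}\|\partial u_\lambda\|^2_{Z_z}.
\end{align*}
By interpolation and the Bernstein and Littlewood--Paley inequalities, $S^s$ controls the left side of \eqref{str} for all admissible pairs with time exponent at least $p$. So it suffices to estimate $S^s$. The Hilbert-valued Littlewood--Paley inequality also gives
\begin{equation}\label{LP}
\sum_\lambda\|F_\lambda\|_{Z'_y}^2\lesssim\|F\|^2_{Z'_y},\qquad\|u\|_{Z_z}\lesssim\|u\|_{\cR^{1/2}} .
\end{equation}

\subsection{Unit frequency}
Let $\mathfrak m\in C_c^\infty(\R^n\setminus0)$ and
\[
EF(t)=\int_{-\infty}^te^{\pm i(t-t')\sqrt{-\Delta}}\mathfrak m(-i\nabla)F(t')\,dt'.
\]
Write $E=\sum_{\rho\ge1}E_\rho$ using a smooth partition of unity with $\jp{t-t'}\simeq\rho$. By stationary phase, the kernel of $E$ is bounded by a multiple of
\[
\Gamma(t,x)=1_{t>0}\jp t^{-\frac{n-1}2}\jp{t-|x|}^{-10n}.
\]

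\begin{lem}\label{unit}
Let $\mathcal Y=L^\infty_tL^2_x\cap L^p_tL_x^{r_0}\cap Z_z$ and $2\le a\le\infty$. Then
\begin{gather}
\|\Gamma*F\|_{\mathcal Y}\lesssim\|F\|_{L^1_xL^2_t[y]},\label{u1}\\
\|E_\rho F\|_{L^a_xL^2_t[z]}\lesssim\rho^{\frac{n+1}a-\frac{n-1}2}\|F\|_{L^{a'}_xL^2_t[y]},\label{u2}\\
\|e^{\pm it\sqrt{-\Delta}}\mathfrak m(-i\nabla)f\|_{\mathcal Y}\lesssim\|f\|_2,\qquad\|EF\|_{\mathcal Y}\lesssim\|F\|_{Z'_y}.\label{u3}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{u1}, Minkowski's inequality lets us take $F=f(t)\delta(x-y(t))$ with $\|f\|_2=1$. Put $d=t-t'-|x-y(t')|$. Then $-\partial_{t'}d\ge1-\ell$, so Cauchy--Schwarz gives
\[
|\Gamma*F(t,x)|^2\lesssim\int_{t'<t}\jp{t-t'}^{1-n}\jp d^{-10n}|f(t')|^2\,dt' .
\]
Integration in $x$ gives the $L^\infty_tL^2_x$ bound. Let $\Gamma_\rho$ be the part of $\Gamma$ with $\jp t\simeq\rho$. Along a translate of $z$ we have $\partial_td\ge1-\ell$. Hence the same inequality bounds the norms of $\Gamma_\rho*F$ in
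\[
L^\infty_tL^2_x,\qquad L^2_{t,x},\qquad L^2_tL^\infty_x,\qquad L^\infty_xL^2_t[z]
\]
by $1$, $\rho^{1/2}$, $\rho^{1-n/2}$ and $\rho^{(1-n)/2}$, respectively. By H\"older's inequality, its norm in $L^p_tL_x^{r_0}$ is $O(\rho^{-1/p})$ and its norm in $Z_z$ is $O(\rho^{-1/2})$. Summation proves \eqref{u1}.

We have just proved \eqref{u2} for $a=\infty$. For $a=2$ it follows from Plancherel's theorem in $x$. The other cases follow by interpolation.

The exponent in \eqref{u2} is negative for $a>a_0:=\frac{2(n+1)}{n-1}$, and $q>a_0$. So $E:Z'_y\to Z_z$. By the $TT^*$ argument, free waves of unit frequency lie in $L^a_xL^2_t[z]$ for $a>a_0$. They lie in $L^p_tL_x^{r_0}$ by \cite{KT}. The dual estimate, applied to $1_{t'<t}F$, gives $E:Z'_y\to L^\infty_tL^2_x$.

It remains to bound $E:Z'_y\to L^p_tL_x^{r_0}$. For $E_1$, use $Z'_y\subset L^2_tL_x^{q'}$ and Young's inequality. For $\rho\ge2$, write the cutoff in $t-t'$ as a Fourier integral, which separates $t$ from $t'$. Composing two homogeneous estimates, we find that $E_\rho:L^{a'}_xL^2_t[y]\to L^p_tL_x^{r_0}$ has norm $O(1)$ for a fixed $a\in(a_0,q)$. For $a'=1$ the norm is $O(\rho^{-1/p})$, as shown above. Interpolation gives a negative power of $\rho$ at $q'$.
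\end{proof}

\subsection{Free wave equations}
The \emph{tube} of radius $\varrho$ around $y$ is the set $\{|x-y(t)|\le\varrho\}$.

\begin{prop}\label{freeest}
\begin{itemize}
\item[(a)] $\|u\|_{S^s\cap\cR^s}\lesssim\|u[0]\|_{\cH^s}+\|\Box u\|_{L^1\dot H^{s-1}}$.
\item[(b)] $\|GF\|_{S^{1/2}\cap\cR^{1/2}}\lesssim\|F\|_{Z'_y}$.
\item[(c)] If $F$ is supported in a tube of radius $\varrho$, then $\|GF\|_{S^1\cap\cR^1}\lesssim\varrho^{1/2}\|F\|_{L^2_{t,x}}$.
\item[(d)] If $n=3$, then \textup{(a)} with $s=1$, and \textup{(c)}, hold for each norm as in Corollary \ref{three} that is bounded for free waves. The norm $L^\infty_xL^2_t[z]$ is one of these.
\end{itemize}
In \textup{(a)}--\textup{(c)} the solution scatters.
\end{prop}

\begin{proof}
Parts (a) and (b) follow from \eqref{u3}, scaling, \eqref{LP} and Minkowski's inequality. In (a)--(c), scattering follows by applying the estimate to the part of the source in $t>T$, whose norm tends to zero.

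For (c), scale to $\varrho=1$. The frequencies $\lambda\le1$ are controlled by (b), with a gain of $\lambda^{1/2}$. For $\lambda>1$, write $F=\sum_kF^k$ with $F^k=1_{[k,k+1)}(t)F$, and put $d_k=t-k-|x-y(k)|$. Since $d_k-d_{k+1}\ge1-\ell$, the sets $\{|d_k|\le4\}$ have bounded overlap. Outside the $k$th set, $\partial GF^k_\lambda$ involves the kernel only where $|t-|x||\ge1$. There the kernel is $O(\lambda^{-9n}\Gamma)$. Hence
\begin{equation}\label{huy}
|\partial GF_\lambda|\lesssim\Big(\sum_k|\partial GF^k_\lambda|^2\Big)^{1/2}+\lambda^{-9n}\,\Gamma*|F| .
\end{equation}
All exponents in our norms are at least $2$. By (a), the first term therefore contributes $(\sum_k\|F^k\|^2_{L^1L^2})^{1/2}\le\|F\|_{L^2}$. The second is controlled by \eqref{u1}.

In (d), the analogue of (a) is Minkowski's inequality. By Huygens' principle, \eqref{huy} holds for $GF$ and $\partial GF$ with no frequency projection and no second term, if we use time intervals of length $\varrho$. This gives the analogue of (c).

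The free bound in $L^\infty_xL^2_t[z]$ is due to Chen \cite{C2}, and we recall the proof. For $t>0$, Kirchhoff's formula gives
\[
|u(t,z(t))|^2\lesssim\int_{|x-z(t)|=t}\big(|\partial u(0,x)|^2+t^{-2}|u(0,x)|^2\big)\,dS .
\]
These spheres are the level sets of a Lipschitz function of $x$, and $|x-z(0)|\le2t$ on them. Now integrate in $t$, using the coarea formula and Hardy's inequality. Negative times are symmetric.
\end{proof}

\section{Local Decay Estimates}\label{sec:local}

\subsection{The integral equation}
Extend the $y_j$ to time-like curves on $\R$ and write $\tau_j=\tau_{y_j}$. Put
\[
A=\jp x^{-2}+\sum_jW_j^{1/2}+\sum_j\sum_{\zeta\in\cZ_j}|\zeta|^{q'/n}\in L^n,\qquad\sigma_j=V_j/A^2 .
\]
Then $|\sigma_j|\le1$ and $\zeta/A\in L^2$. Let $M_{z,y}=A\tau_zG\tau_y^{-1}A$. By H\"older's inequality and Proposition \ref{freeest}(b), this is a causal operator on $L^2(\R^{1+n})$ of norm $O(\|A\|_n^2)$.

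Let $u^0$ solve $\Box u^0=F$ with $u^0[0]=u[0]$. Put $g_j=A\tau_ju$ and $h_j=A\tau_ju^0$ for $t\ge0$. Then $\bV u=\sum_j\tau_j^{-1}A\sigma_jg_j$, and Duhamel's formula becomes
\begin{equation}\label{Lgh}
Lg=h,\qquad(Lg)_i=g_i+\sum_jM_{y_i,y_j}\sigma_jg_j .
\end{equation}
Also $\ba=\cZ g$, where $\cZ$ is the bounded operator that pairs $g_j(t)$ with the functions $\zeta/A$, $\zeta\in\cZ_j$.

\begin{lem}\label{approx}
For every $\epsilon>0$ there are a bounded compactly supported $A'$, a number $R$, and a function $k$ supported in $0\le t\le R$ with $|k|+|\nabla_xk|\lesssim\jp x^{-1}$, with the following property. For all time-like $y$ and $z$, the operator $M'$ with kernel
\[
A'(x)\,k\big(t-t',x+z(t)-x'-y(t')\big)\,A'(x')
\]
satisfies $\|M_{z,y}-M'\|\le\epsilon$.
\end{lem}

\begin{proof}
First replace $A$ by a truncation $A'$ that is close to it in $L^n$. Split $G$ into pieces of frequency $\lambda$ with $\jp{\lambda(t-t')}\simeq\rho$. By \eqref{u2} and scaling, each piece contributes an operator of norm
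\[
\lesssim_{A'}\lambda^{n-2-2n/a}\rho^{\frac{n+1}a-\frac{n-1}2},\qquad 2\le a\le\infty.
\]
Take $a=\infty$ for $\lambda\le1$, and a fixed $a\in(a_0,q)$ for $\lambda>1$. The series converges, and a large partial sum gives $k$.
\end{proof}

A \emph{configuration} is a pair $\mathfrak c=(y,V)$ with $y$ time-like on $\R$ and $|V(t,x)|\le A(x)^2$. We put $L_{\mathfrak c}=1+M_{y,y}V/A^2$. Convergence of configurations is understood as in (H3). We identify $\omega=(v,U)$ with the \emph{frozen} configuration $(vt,U)$. By (H3) and a diagonal argument, each $\Omega_j$ is compact.

The following properties hold for $M'$ by Schur's test or by computing Hilbert--Schmidt norms. By Lemma \ref{approx} they hold for $M=M_{z,y}$.
\begin{itemize}
\item[(P1)] The operators $M1_I$, $1_IM$ and $1_{t>T}M1_{t<T}$ are compact when $I$ is a bounded interval, and $\|M1_I\|\to0$ uniformly as $|I|\to0$.
\item[(P2)] $\|1_{t>T}M_{y_i,y_j}\|\to0$ as $T\to\infty$ if $i\ne j$.
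\item[(P3)] Let $\chi_l=\chi(t/\Lambda-l)$, where $\chi\in C_c^\infty$ and $\sum_l\chi_l^2=1$. Then $\sum_l\|[M,\chi_l]g\|^2\le\epsilon^2\|g\|^2$ for $\Lambda\ge\Lambda(\epsilon)$. The same holds for $M^*$.
\item[(P4)] If $\mathfrak c_k\to\mathfrak c$, then $\|(L_{\mathfrak c_k}-L_{\mathfrak c})1_I\|+\|1_I(L_{\mathfrak c_k}-L_{\mathfrak c})\|\to0$ for bounded $I$. For frozen configurations, $\omega\mapsto L_\omega$ is norm continuous.
\item[(P5)] $\|e^{-\eta t}Me^{\eta t}-M\|\to0$ as $\eta\downarrow0$.
\end{itemize}
For (P5) we also use the identity
\begin{equation}\label{cake}
\|e^{-\eta t}g\|^2=\int2\eta e^{-2\eta T}\|1_{t<T}g\|^2\,dT .
\end{equation}
It shows that conjugation by $e^{-\eta t}$ does not increase the norm of a causal operator, such as $M-M'$.

By (P1) and causality, $L$ is invertible on $L^2([0,T]\times\R^n)^m$ for every finite $T$: one solves on successive short intervals. In particular, solutions of \eqref{eq} are unique.

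\subsection{Bound states}\label{sec:frozen}
We use one fact from spectral theory \cite[Lemma 1.3]{Miz}, which rests on the unique continuation theorem of Ionescu and Jerison \cite{IJ}. A real $U\in L^{n/2}$ has no positive eigenvalues or resonances. That is, for $E>0$,
\begin{equation}\label{nores}
f\in L^{q'},\quad f+U(-\Delta-E\pm i0)^{-1}f=0\quad\Longrightarrow\quad f=0 .
\end{equation}
The resolvent here is bounded from $L^{q'}$ to $L^q$ by the Kenig--Ruiz--Sogge inequality \cite[Proposition 1.1]{Miz}.

\begin{lem}\label{frozen}
Let $\omega=(v,U)\in\Omega_j$, and let $\cZ$ denote the pairing with $\zeta/A$, $\zeta\in\cZ_j$.
\begin{itemize}
\item[(a)] Uniformly in $\omega$ and $T$, every $g\in L^2(\R^{1+n})$ satisfies
\[
\|1_{t<T}g\|\lesssim\|1_{t<T}L_\omega g\|+\|1_{t<T}\cZ g\| .
\]
\item[(b)] If zero is regular, then $L_\omega$ is invertible, uniformly in $\omega$. Its compression $L_-$ to $\{t<T\}$ is Fredholm, with index equal to the number $N(\omega)$ of negative eigenvalues of $H_{v,U}$.
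\end{itemize}
\end{lem}

\begin{proof}
We may take $T=0$. Uniformity in $\omega$ follows from (P4) and the compactness of $\Omega_j$.

\emph{Step 1: the whole line.} The operator $L_\omega$ is a convolution in $t$. For $\Re\kappa>0$ its Laplace transform is $1+\widehat M(\kappa)\sigma$, where $\sigma=U/A^2$ and
\[
\widehat M(\kappa)=AP(\kappa)^{-1}A,\qquad P(\kappa)=(\kappa-v\cdot\nabla)^2-\Delta=e^{-\kappa\gamma^2v\cdot x}(H_{v,0}+\gamma^2\kappa^2)e^{\kappa\gamma^2v\cdot x}.
\]
By Lemma \ref{approx} and \eqref{cake}, $\widehat M$ extends to a norm continuous, compact-valued function on $\Re\kappa\ge0$ that vanishes at infinity.

On the imaginary axis the conjugating factor is unimodular. After a linear change of variables, \eqref{nores} shows that $1+\widehat M(\kappa)\sigma$ is injective for imaginary $\kappa\ne0$. At $\kappa=0$ its kernel consists of the functions $A\phi$ with $\phi\in\dot H^1$ and $H_{v,U}\phi=0$. The operator $\cZ$ is injective on this kernel. So the pair $(1+\widehat M(\kappa)\sigma,\cZ)$ is bounded below, uniformly on the imaginary axis. Plancherel's theorem gives
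\begin{equation}\label{line}
\|g\|\lesssim\|L_\omega g\|+\|\cZ g\| .
\end{equation}
If zero is regular, the symbol is uniformly invertible, and so is $L_\omega$.

\emph{Step 2: an Agmon estimate.} Stretch the coordinates so that $H:=H_{v,U}=-\Delta+U$. Let $0<\alpha<\Re k$. We claim that
\begin{equation}\label{agmon}
e^{-\alpha\jp x}\phi\in H^1,\quad e^{\alpha\jp x}(H+k^2)\phi\in L^2\quad\Longrightarrow\quad e^{\alpha\jp x}\phi\in H^1 .
\end{equation}
Take $\varphi=\alpha\min(\jp x,2\Lambda-\jp x)$ and $f=e^\varphi\phi\in H^1$. The real part of $\bar k\langle e^\varphi(k^2-\Delta)e^{-\varphi}f,f\rangle$ is at least
\[
\Re k\,\big(\|\nabla f\|^2+(|k|^2-\alpha^2)\|f\|^2\big)-2\alpha|\Im k|\,\|f\|\|\nabla f\|\gtrsim\|f\|_{H^1}^2 .
\]
Split $U$ into a part that is small in $L^{n/2}$, which we absorb, and a bounded part of compact support. The latter contributes a term independent of large $\Lambda$. Letting $\Lambda\to\infty$ proves \eqref{agmon}.

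In the stretched coordinates $\kappa\gamma^2v\cdot x$ becomes $k\,v\cdot x$ with $k=\gamma\kappa$, and $|v|<1$. Hence modes $\psi$ with $\kappa>0$ lie in $H^1$ and decay exponentially in the $L^2$ sense. They satisfy $\psi=-P(\kappa)^{-1}U\psi$, so $Ae^{\kappa t}\psi\in\ker L_-$.

\emph{Step 3: the kernel of $L_-$.} Let $\mathcal N\subset\ker L_-$ be finite-dimensional and invariant under the shifts $g\mapsto g(\cdot-t_0)|_{t<0}$, $t_0\ge0$. We claim that $\mathcal N$ is spanned by functions $Ae^{\kappa t}\psi$, where $\psi$ is a mode with rate $\kappa>0$.

The shifts form a continuous semigroup on $\mathcal N$. So $\mathcal N$ is spanned by elements $g$ that equal $e^{\kappa t}$ times a polynomial in $t$. Here $\Re\kappa>0$, because $g\in L^2$. Since $P(\kappa)^{-1}:H^{-1}\to H^1$, we have $g=Aw$, where $w$ has the same form with coefficients in $H^1$ and solves
\[
\big((\partial_t-v\cdot\nabla)^2-\Delta+U\big)w=0.
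\]
The function $w(t+\gamma^2v\cdot x,x)=e^{\kappa t}\sum_{i\le d}t^i\phi_i(x)$ is annihilated by $\gamma^2\partial_t^2+H$. Its coefficients satisfy $e^{-\alpha\jp x}\phi_i\in H^1$ for $|v|\Re k<\alpha<\Re k$.

The top coefficient solves $(H+k^2)\phi_d=0$. By \eqref{agmon} it lies in $H^1$, so $k$ is real. If $d\ge1$, then $(H+k^2)\phi_{d-1}=-2\gamma kd\,\phi_d$. By \eqref{agmon} again, $\phi_{d-1}\in H^1$, and pairing with $\phi_d$ gives $\phi_d=0$. Hence $d=0$, which proves the claim.

\emph{Step 4: the half-line.} For $g$ supported in $t<0$, \eqref{line} gives the estimate in (a) up to the term $\|1_{t>0}M\sigma g\|$, which is compact by (P1). Therefore $\mathcal N=\ker L_-\cap\ker\cZ$ is finite-dimensional, and (a) holds if $\mathcal N=0$. This follows from Step 3 and the choice of $\cZ_j$.

In (b), the invertible operator $L_\omega$ differs by a compact operator from the direct sum of its compressions to $t<0$ and $t>0$. So $L_-$ is Fredholm. Steps 2 and 3 give $\dim\ker L_-=N(\omega)$. Finally, $L_-^*$ is injective: by (P1), we can solve backward from $t=0$ on successive short intervals.
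\end{proof}

Step 1 also shows that the sets $\cZ_j$ exist. Define $A$ without the $\zeta$'s. The normalized functions $f=A\psi$, with $\psi$ a mode of a pair in $\Omega_j$, satisfy $f=-\widehat M(\kappa)\sigma f$. So they lie in a compact subset of the unit sphere of $L^2$, and finitely many test functions detect all of them.

\subsection{Moving potentials}
Say that a configuration $\mathfrak c$ is \emph{$\epsilon$-frozen on $I$} if some $\omega\in\Omega_j$ satisfies
\[
\|(L_{\mathfrak c}-L_\omega)1_I\|+\|1_I(L_{\mathfrak c}-L_\omega)\|\le\epsilon .
\]
By (H3) and (P4), $\mathfrak c_j=(y_j,V_j)$ is $\epsilon$-frozen on all sufficiently late intervals of any given length.

\begin{prop}\label{apriori}
With no spectral assumption, and uniformly in $T$,
\[
\|g\|_{L^2[0,T]}\lesssim\|Lg\|_{L^2[0,T]}+\|\cZ g\|_{L^2[0,T]} .
\]
\end{prop}

\begin{proof}
Fix a small $\epsilon$, then $\Lambda$ as in (P3), then a large $T_0$. Suppose first that $g$ is supported in $[T_0,T]$. Apply Lemma \ref{frozen}(a) to each $\chi_lg_j$, with a pair $\omega_l$ that freezes $\mathfrak c_j$ on the support of $\chi_l$. With all norms taken over $t<T$, we get
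\begin{equation}\label{patch}
\begin{aligned}
\|g_j\|^2=\sum_l\|\chi_lg_j\|^2&\lesssim\sum_l\|L_{\omega_l}\chi_lg_j\|^2+\|\cZ g_j\|^2\\
&\lesssim\|L_{\mathfrak c_j}g_j\|^2+\|\cZ g_j\|^2+\epsilon^2\|g_j\|^2 .
\end{aligned}
\end{equation}
The last term is absorbed. By (P2), so are the off-diagonal entries of $L$. For general $g$, the part in $[0,T_0]$ is bounded by $\|Lg\|$, since $L$ is invertible on that interval.
\end{proof}

\begin{prop}\label{index}
Let zero be regular. Then $N(\omega)=N_j$ is constant on $\Omega_j$. Moreover, there are $\eta>0$ and linearly independent $\vartheta_1,\dots,\vartheta_N\in e^{-\eta t}L^2$, $N=\sum N_j$, with the following properties. Let $Lg=h$ on $[0,\infty)$, with $g$ locally in $L^2$ in time and $h\in e^{\eta t}L^2$.
\begin{itemize}
\item[(a)] $g\in e^{\eta t}L^2$ if and only if $\langle h,\vartheta_i\rangle=0$ for all $i$.
\item[(b)] If $g\in e^{\eta t}L^2$ and $h\in L^2$, then $\|g\|_{L^2}\lesssim\|h\|_{L^2}$.
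\end{itemize}
\end{prop}

\begin{proof}
Fix $\omega=(v,U)\in\Omega_j$ and a sequence $t_k$ that produces it. Let $\mathfrak c^k$ equal $\mathfrak c_j$ for $t\ge t_k$, and continue it for $t<t_k$ with velocity $v$ and potential $U$.

Consider translates of $\mathfrak c^k$ by times $t_k'$. Along a subsequence they converge to $\omega$ if $t_k'-t_k$ is bounded above, and to an element of $\Omega_j$ if $t'_k-t_k\to\infty$. So for large $k$, $\mathfrak c^k$ is $\epsilon$-frozen on the support of every $\chi_l$. We repeat \eqref{patch} on the whole line, now with the invertibility in Lemma \ref{frozen}(b). It shows that $L_{\mathfrak c^k}$ and its adjoint are bounded below. Thus $L_{\mathfrak c^k}$ is invertible.

By (P1), this operator is a compact perturbation of the direct sum of its compressions to $t<t_k$ and $t>t_k$. The first compression has index $N(\omega)$. So the second, which is a compression of $L_{\mathfrak c_j}$, is Fredholm of index $-N(\omega)$. By (P1) again, $L_{\mathfrak c_j}$ has index $-N(\omega)$ on $[0,\infty)$. In particular, $N(\omega)$ does not depend on $\omega$.

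The off-diagonal entries of $L$ are compact on $[0,\infty)$ by (P1) and (P2). Hence $L$ has index $-N$. It is injective, so its range is closed and has codimension $N$. By (P5) the same is true on $e^{\eta t}L^2$ for small $\eta>0$. Let the $\vartheta_i$ span the annihilator of the range in that space. This gives (a). The $\vartheta_i$ are also $N$ independent elements of $L^2$ that annihilate $L(L^2)$. So they span its annihilator, which gives (b).
\end{proof}

\section{Strichartz Estimates and Energy Bound}\label{sec:str}

In regime (C), Proposition \ref{freeest} gives $\|h\|_{L^2}\lesssim D$. Solving \eqref{Lgh} on bounded intervals gives a solution of \eqref{eq}, and
\begin{equation}\label{half}
\|u\|_{S^{1/2}[0,T]}\lesssim D+\|g\|_{L^2[0,T]} .
\end{equation}
The same construction applies to sources in $\sum_jZ'_{y_j}$. At the energy level we only know that $h\in L^\infty_tL^2_x$, and more work is needed.

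\subsection{Small potentials}
Assume (A) or (B). In (A) the equation is defined for all $t\in\R$. In (B), set $V_j=0$ for $t<0$. Let $V_j^0$ be the restriction of $V_j$ to $\{|x|\le R,\ W_j\le R\}$, and let $V_j^1=V_j-V_j^0$. Write $\bV=\bV^0+\bV^1$ and $\bV^0=\sum_j\bV_j^0$ accordingly.

\begin{lem}\label{small}
There is a Banach space $X\subset S^1$ such that:
\begin{itemize}
\item[(X1)] parts \textup{(a)}, with $s=1$, and \textup{(c)} of Proposition \ref{freeest} hold with $X$ on the left;
\item[(X2)] $G\bV^1$ is causal on $X$, its values scatter, and its norm tends to $0$ as $R\to\infty$;
\item[(X3)] $X\subset L^{2n/(n-3)}_xL^2_t[y_j]$ for all $j$, except in regime \textup{(A)} with $n=3$.
\end{itemize}
\end{lem}

\begin{proof}
For $n\ge4$ we have $S^1\subset L^2_tL_x^{2n/(n-3)}\subset L^{2n/(n-3)}_xL^2_t[y_j]$.

\emph{Regime (B).} Let $X=S^1\cap\bigcap_jL^{2n/(n-3)}_xL^2_t[y_j]$. Then (X1) follows from Proposition \ref{freeest}, with part (d) when $n=3$. By H\"older's inequality, $\|\tau_ju\|_{L^2(|x|\le\varrho)}\lesssim\varrho^{3/2}\|u\|_X$. Splitting $V_j^1$ into dyadic annuli gives
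\[
\|G\bV^1u\|_X\lesssim\sum_j\sum_\varrho\varrho^2\|V_j^1\|_{L^\infty(|x|\simeq\varrho)}\|u\|_X .
\]
By \eqref{dini} and dominated convergence, this proves (X2).

\emph{Regime (A).} Write $Z_j=Z_{y_j}$. Let $Q^j_\mu$ be the Littlewood--Paley projection to time frequency $\mu$ in the coordinates $\tau_j$. It commutes with multiplication by $V_j(x-y_j(t))$. Define $r_1$ and $b$ by
\[
\frac n{r_1}=\frac n2-1-\frac1p,\qquad\frac1b=\frac1{r_1}+\frac2n .
\]
Then $r_1\ge p$ and $q'<b<2$. Put $X=S^1\cap\bigcap_jX_j$, where
\[
\|u\|_{X_j}^2=\sum_\mu\mu\|Q^j_\mu u\|^2_{Z_j},\qquad
\|F\|_{Y_j}^2=\sum_\mu\mu\|Q^j_\mu F\|^2_{Z'_j}+\|F\|^2_{L^b_xL^p_t[y_j]} .
\]
We have $\|Q_\mu^ju_\lambda\|_{Z_j}\lesssim\min(\lambda^{-1},\mu^{-1})\|\partial u_\lambda\|_{Z_j}$. By Schur's test,
\begin{equation}\label{RX}
\|u\|^2_{X_j}\lesssim\sum_\lambda\lambda^{-1}\|\partial u_\lambda\|^2_{Z_j}\le\|u\|^2_{\cR^1}.
\end{equation}
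This gives (X1). Next, $S^1\subset L^p_tL^{r_1}_x\subset L^{r_1}_xL^p_t[y_j]$. So for every $W\in L^{n/2}$,
\begin{equation}\label{XY}
\|W(x-y_j(t))u\|_{Y_j}\lesssim\|W\|_{n/2}\|u\|_X .
\end{equation}
It remains to prove
\begin{equation}\label{YX}
\|GF\|_X\lesssim\|F\|_{Y_j}.
\end{equation}

Let $\|F\|_{Y_j}=1$ and $c=(1-\ell)/8$. We construct $P_\lambda GF$ as $u'_\lambda+w_\lambda$, where
\[
u'_\lambda=\sum_{\mu>c\lambda}GP_\lambda Q^j_\mu F,\qquad w_\lambda=\Box^{-1}P_\lambda Q^j_{\le c\lambda}F .
\]
Here $\Box^{-1}$ is a Fourier multiplier, and the symbol of $\Box$ is $\simeq\lambda^2$ on the Fourier support of $w_\lambda$. Proposition \ref{freeest}(b) gives
\[
\|u'_\lambda\|_{S^1\cap\cR^1}\lesssim\sum_{\mu>c\lambda}(\lambda/\mu)^{1/2}\,\mu^{1/2}\|Q_\mu^jF\|_{Z'_j},
\]
which is square summable in $\lambda$.

The function $\tau_j\partial w_\lambda$ is the convolution of $\tau_jF$ with a kernel that is $O(\jp{\lambda t}^{-2}\Phi_\lambda(x))$, where $\Phi_\lambda=\lambda^n\jp{\lambda x}^{-10n}$. Put $f(x)=\|\tau_jF(\cdot,x)\|_{L^p_t}$. Young's inequality in $t$ gives, for $p\le a\le\infty$,
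\begin{equation}\label{ell}
\|\tau_j\partial w_\lambda\|_{L^2_xL^a_t}\lesssim\lambda^{-1/a}\varepsilon_\lambda,\qquad\varepsilon_\lambda:=\lambda^{1/p-1}\|\Phi_\lambda*f\|_2 .
\end{equation}
By Plancherel's theorem and Sobolev's inequality,
\[
\sum_\lambda\varepsilon_\lambda^2\lesssim\|f\|^2_{\dot H^{1/p-1}}\lesssim\|f\|_b^2\le1.
\]
Taking $a=\infty$ and $a=p$ in \eqref{ell}, the Minkowski and Bernstein inequalities bound $\sum w_\lambda$ in $S^1$.

Now let $k\ne j$, and choose coordinates $x=(x_1,x')$ with $v_k-v_j$ along the $x_1$ axis. Put $\tilde w=\tau_j\partial w_\lambda$. The norm $Z_k$ integrates $|\tilde w|^2$ along lines on which $x_1$ moves with nonzero speed. Parametrize these lines by $x_1$. Minkowski's inequality, Bernstein's inequality in $x'$, and \eqref{ell} with $a=q$ give
\[
\|\partial w_\lambda\|_{Z_k}\lesssim\|\tilde w\|_{L^q_{x'}L^2_{x_1}L^q_t}\lesssim\lambda^{\frac{n-1}n}\|\tilde w\|_{L^2_xL^q_t}\lesssim\lambda^{1/2}\varepsilon_\lambda .
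\]
By \eqref{RX}, this bounds $GF$ in $X_k$. For $k=j$, we apply Proposition \ref{freeest}(b) directly to $Q^j_\mu GF=GQ_\mu^jF$. This proves \eqref{YX}.

Finally, the energy of $w_\lambda$ tends to zero as $|t|\to\infty$, because $\partial w_\lambda$ is uniformly continuous in $t$ and lies in $L^p_tL^2_x$. So the function we constructed is indeed $GF$. It depends causally on $F$, since a free wave whose energy tends to zero vanishes. It scatters, because each dyadic piece does and the pieces are square summable in $L^\infty_t\cH^1$.
\end{proof}

Fix $R$ large and put $G_1=(1+G\bV^1)^{-1}G$. This is the causal solution operator of $\Box+\bV^1$. For a free wave $u^{\rm in}$, the data of $(1+G\bV^1)^{-1}u^{\rm in}$ at $t=0$ differ from $u^{\rm in}[0]$ by a small multiple of its norm. So all data are attained in this way. Adding $G_1(1_{t>0}F)$, we obtain a function $u^1$ that scatters and satisfies
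\begin{equation}\label{uone}
(\Box+\bV^1)u^1=1_{t>0}F,\qquad u^1[0]=u[0],\qquad\|u^1\|_X\lesssim D .
\end{equation}

\subsection{An approximate solution}
\begin{lem}\label{appsol}
Assume \textup{(A)} or \textup{(B)}. In regime \textup{(A)} with $n=3$, assume also that zero is regular. Then there is a function $\tilde u$ that scatters and satisfies
\[
\tilde u[0]=u[0],\qquad(\Box+\bV)\tilde u=F+e\ \text{ for }t>0,\qquad\|\tilde u\|_X+\|e\|_{L^2_{t,x}}\lesssim D,
\]
where $e$ is supported in the tubes of radius $R$ around the $y_j$.
\end{lem}

\begin{proof}
If (X3) is available, take $\tilde u=u^1$ and $e=\bV^0u^1$. So assume (A) and $n=3$. Then $e_j=\bV_j^0u^1$ lies in $Y_j$ by \eqref{XY}, but it need not lie in $L^2$. We remove its slowly varying part by solving a stationary problem.

\emph{Step 1.} Let $\mathcal K_j=\tau_j^{-1}V_j^0H_{v_j,0}^{-1}\tau_j$, which acts at fixed time. We claim that $1+\mathcal K_j$ is invertible on $Y_j$, uniformly for large $R$.

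The exponents $6/5$ and $b$ lie in $(1,3/2)$. So $V_jH_{v_j,0}^{-1}$ is bounded on $L^{6/5}$ and on $L^b$ by the Hardy--Littlewood--Sobolev inequality. By approximating its kernel, we write it as a sum of two operators. The first has finite rank and a bounded, compactly supported kernel. The second is dominated by a positive operator of small norm on both spaces.

The operator $1+V_jH_{v_j,0}^{-1}$ is injective on $L^{6/5}$, because zero is regular. Its kernel in $L^b$ lies in $L^{6/5}$, by the Neumann series for the small part. Hence it is invertible on both spaces, and the inverse is that Neumann series plus an operator of finite rank. Such an inverse is bounded on $L^{6/5}_xL^2_t$ and $L^b_xL^p_t$, and so on $Y_j$. Replacing $V_j$ by $V_j^0$ is a small perturbation, which proves the claim.

\emph{Step 2.} We claim that $\|\theta(t)e_j\|_{Y_j}\lesssim_RD$. Let $\Delta_a$ be the difference with step $a$ in time, in the coordinates $\tau_j$. The sum in the definition of $Y_j$ is comparable to $\int\|\Delta_aF\|_{Z'_j}^2\,da/a^2$. Put $\frac1{p^*}=\frac12-\frac1p$, so that $p^*>2$. Since $\tau_je_j$ has compact support in $x$,
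\[
\|(\Delta_a\theta)e_j\|_{Z'_j}\lesssim_R\|\Delta_a\theta\|_{L^{p^*}}\|e_j\|_{L^b_xL^p_t[y_j]}\lesssim\min(|a|,|a|^{1/p^*})D .
\]
This is square integrable against $da/a^2$, and the product rule gives the claim.

\emph{Step 3.} Solve for $f_j\in Y_j$, with $f=\sum_kf_k$, the system
\[
f_j+\mathcal K_jf_j-\bV_j^0\,G\bV^1G_1f=\theta e_j,\qquad1\le j\le m .
\]
By \eqref{XY}, \eqref{YX} and (X2), the third term is a small causal perturbation when $R$ is large. So there is a solution with $\|f_j\|_{Y_j}\lesssim D$, supported in $t\ge0$. The equation shows that $f_j$ is supported in the $j$th tube.

Put $\tilde u=u^1-G_1f$. It has the right data and it scatters. Since $G_1=G-G\bV^1G_1$, its error is
\[
e=\sum_j\Big((1-\theta)e_j+(\mathcal K_jf_j-\bV_j^0Gf_j)-\sum_{k\ne j}\bV_j^0Gf_k\Big).
\]
On bounded time intervals, $(1-\theta)e_j$ and $\bV_j^0Gf_k$ are $O(D)$ in $L^2$ by the energy bound. For the rest we use the retarded potential formula
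\[
\tau_kGf_k(t,x)=\int\frac{\tau_kf_k\big(t-\varrho_k(x-x'),x'\big)}{4\pi d_k(x-x')}\,dx' .
\]
Here $\varrho_k(x)$ solves $\varrho=|x+v_k\varrho|$, the function $1/(4\pi d_k)$ is the fundamental solution of $H_{v_k,0}$, and $\varrho_k\simeq d_k\simeq|x|$.

The term $\mathcal K_jf_j-\bV^0_jGf_j$ therefore involves only time differences with step $|a|\lesssim R$. At each $x'$, these are bounded in $L^2_t$ by
\[
C_R\sum_\mu\min(1,\mu)\|\tau_jQ^j_\mu f_j(\cdot,x')\|_{L^2_t}.
\]
This function is $O(D)$ in $L^{6/5}_{x'}$, because $\sum_\mu\min(1,\mu)^2\mu^{-1}<\infty$. The Hardy--Littlewood--Sobolev inequality and the compact support of $V^0_j$ give the $L^2$ bound.

If $k\neq j$ and $t$ is large, the denominator is $\gtrsim t$ on the $j$th tube. The retarded time is a bi-Lipschitz function of $t$ along each line in that tube. So this part of $\bV^0_jGf_k$ has $L^2$ norm
\[
\lesssim_R\|\jp t^{-1}\|_{L^{p^*}}\|f_k\|_{L^1_xL^p_t[y_k]}\lesssim_RD .\qedhere
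\]
\end{proof}

\subsection{Conclusion}
Let $w$ be the $\cH^{1/2}$ solution of $(\Box+\bV)w=-e$ with $w[0]=0$, and put $g^w=(A\tau_jw)_j$. Then
\begin{equation}\label{gw}
\|Lg^w\|_{L^2}\lesssim\|e\|_{L^2}\lesssim D .
\end{equation}
Since $|V_j^0|\le R^{1/2}A$, the function $\bV^0w$ is controlled in $L^2$ by $g^w$. By uniqueness for $\Box+\bV^1$, we have $w=-G_1(1_{[0,T]}(e+\bV^0w))$ on $[0,T]$. So $u=\tilde u+w$ solves \eqref{eq} in $\cH^1$, and (X1) gives
\begin{equation}\label{one}
\|u\|_{S^1[0,T]}\lesssim D+\|g^w\|_{L^2[0,T]} .
\end{equation}
On bounded intervals this argument works with $\tilde u=u^1$ in every case. Thus solutions exist without any spectral assumption.

\begin{proof}[Proof of Theorem \ref{free}]
In regime (C), combine \eqref{half} with Proposition \ref{apriori}. In the other cases, (X3) and $\zeta\in L^{2n/(n+3)}$ give $\|\ba-\cZ g^w\|_{L^2}\lesssim\|\tilde u\|_X\lesssim D$. Now combine Proposition \ref{apriori}, \eqref{gw} and \eqref{one}.
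\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be as in Proposition \ref{index}. In every regime $h\in e^{\eta t}L^2$. Proposition \ref{apriori} and \eqref{cake} give
\begin{equation}\label{wt}
\|e^{-\eta t}g\|_{L^2}\lesssim D+\|e^{-\eta t}\ba\|_{L^2}.
\end{equation}
So $g\in e^{\eta t}L^2$ for a scattering state. The rest of the proof uses only this property.

In regime (C), Proposition \ref{index}(b) gives $\|g\|_{L^2}\lesssim D$, and we conclude by \eqref{half}. In regimes (A) and (B), $g-g^w=(A\tau_j\tilde u)_j$ lies in $L^\infty_tL^2_x$. Hence $g^w\in e^{\eta t}L^2$. By \eqref{gw} and Proposition \ref{index}(b), $\|g^w\|_{L^2}\lesssim D$. We conclude by \eqref{one}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
The last proof shows that $u$ is the restriction to $t\ge0$ of a function of norm $O(D)$ in $X$. As in Lemma \ref{small}, $\bV u$ is then a sum of sources supported in tubes, with $\sum\varrho^{1/2}\|\cdot\|_{L^2}\lesssim D$. Apply Proposition \ref{freeest}(d) to $\Box u=F-\bV u$.
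\end{proof}

\section{Scattering}\label{sec:scat}

\begin{proof}[Proof of Theorem \ref{dich}]
The constancy of $N_j$ is part of Proposition \ref{index}. The numbers $\langle h,\vartheta_i\rangle$ are bounded linear functionals of $(u[0],F)$.

Suppose they all vanish. Then $g\in e^{\eta t}L^2$, so the proof of Theorem \ref{main} applies. In regime (C) it gives $\bV u\in\sum_jZ'_{y_j}$, so $u$ scatters. In regimes (A) and (B), both $\tilde u$ and $w=-G_1(e+\bV^0w)$ scatter. A free wave paired with $\zeta(\cdot-y_j(t))$ tends to zero, by dispersion and density. Hence $\ba(t)\to0$, and $u$ is a scattering state.

If they do not all vanish, then $g\notin e^{\eta t}L^2$. By \eqref{wt}, $e^{-\eta t}\ba\notin L^2$. So $u$ is not a scattering state. Since $|\ba(t)|\lesssim\|u[t]\|_{\cH^s}$, we also obtain (iii).

It remains to prove independence. Let $\vartheta$ be a linear combination of the $\vartheta_i$ such that $\langle h,\vartheta\rangle=0$ whenever $F=0$. Write $\vartheta^{(j)}$ for its components, and put $\psi=G^*\sum_j\tau_j^{-1}A\vartheta^{(j)}$. The equation $L^*\vartheta=0$ says that $\vartheta^{(j)}=-\sigma_jA\tau_j\psi$. So $\psi$ is an $\cH^{1/2}$ solution of $(\Box+\bV)\psi=0$. For smooth free waves $u^0$,
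\[
0=\langle h,\vartheta\rangle=\int_0^\infty\langle u^0,\Box\psi\rangle\,dt=\langle u^0_t(0),\psi(0)\rangle-\langle u^0(0),\psi_t(0)\rangle .
\]
Thus $\psi[0]=0$. By uniqueness $\psi=0$, and so $\vartheta=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $0\ne\phi\in\dot H^1$ solve $H_{v,U}\phi=0$, where $(v,U)\in\Omega_j$ arises from the sequence $t_k$. Every $u\in C_c^\infty((0,\infty)\times\R^n)$ is a scattering state for the source $F=(\Box+\bV)u$. Apply \eqref{str} to $u(t-t_k,x-y_j(t_k))$ and let $k\to\infty$. We get
\[
\|u\|_{L^pL^r}\lesssim\|(\Box+U(x-vt))u\|_{L^1L^2}
\]
for all test functions. Since $U$ is bounded, this extends to compactly supported $H^2$ functions. Take $u(t,x+vt)=\chi(t/\Lambda,x/\Lambda)\phi(x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The left side is $\gtrsim\Lambda^{1/p}$. The right side is $O(\|\nabla\phi\|_2)$ by Hardy's inequality. This is a contradiction.

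(ii) Write $x=(x_1,x')$. Let $\chi\in C_c^\infty(\R)$ be nonnegative and equal to $1$ on $[-1,1]$. Put
\[
V=\epsilon\,a(x)\cos x_1,\qquad a(x)=\theta(x_1-1)\,x_1^{-7/5}\chi(|x'|^2/x_1).
\]
The function $a^*(x)=\sup_{|y|\le1}|a(x-y)|$ lies in $L^c$ for all $c>10/7$. In particular $V\in L^{3/2}\cap L^3$. So the equation is well posed in $\cH^1$, forward and backward in time, for any trajectory. For small $\epsilon$, zero is regular and there are no bound states. Also, $a^**|x|^{-1}$ is bounded and tends to zero at infinity.

First let $y(t)=(\delta\sin t,0,0)$, with $0<\delta\le\frac14$ fixed. We show that the evolution is not uniformly bounded on $\cH^1$. For large $R$, let $u$ have data $(\chi(|x|/20R),0)$, whose norm is $\simeq R^{1/2}$. By finite speed of propagation, $u=1-G(1_{t>0}\bV u)$ in the region $\{t\ge0,\ t+|x|\le20R\}$. The kernel of $G$ is positive in $\R^3$, so the Neumann series gives
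\[
|u-1|\lesssim\epsilon\,a^**|x|^{-1}
\]
in this region.

Take $0\le B\in C_c^\infty((1,2)\times\{|x'|<\frac12\})$, not identically zero, and put
\[
\varphi=e^{i(x_1-t)}B\big((x_1-t)/R,\ x'/\sqrt R\big).
\]
Then $\|\partial\varphi(t)\|_2\lesssim R$ and $\|\Box\varphi(t)\|_2\lesssim1$. The identity
\[
\frac d{dt}\int(u_t\varphi_t+\nabla u\cdot\nabla\varphi)\,dx=\int(\varphi_t\,\Box u+u_t\,\Box\varphi)\,dx
\]
yields
\begin{equation}\label{pair}
\Big|\int_0^R\!\!\int\bV u\,\varphi_t\,dx\,dt\Big|\lesssim R\sup_{0\le t\le R}\|u[t]\|_{\cH^1}.
\end{equation}
On the support of the integrand, as $R\to\infty$, we have $u=1+o(1)$, $\varphi_t=-i\varphi+O(1/R)$ and $a(x-y(t))=x_1^{-7/5}(1+o(1))$. The function $\cos(x_1-\delta\sin t)e^{i(x_1-t)}$ is periodic in $(t,x_1)$. Its mean is $\frac12J_1(\delta)\neq0$, where $J_1$ is the Bessel function. By periodic averaging, the left side of \eqref{pair} is $(c+o(1))R^{3-7/5}$ with $c>0$. Hence $\sup_t\|u[t]\|_{\cH^1}\gtrsim R^{3/5}$, which is much larger than $R^{1/2}$.

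Now let $y(t)=(\delta(t)\sin t,0,0)$. Here $\delta(t)=2^{-k-2}$ on $[t_k+1,t_{k+1}]$, with smooth transitions on the intervals $[t_k,t_k+1]$. The evolution over a bounded interval is invertible. So, by the periodic case, we can choose $t_{k+1}$ inductively so that the evolution from time $0$ has norm at least $k$ at some time before $t_{k+1}$. Then $y,\dot y,\ddot y\to0$, and the uniform boundedness principle gives a solution with unbounded energy.

(iii) For small $\epsilon$, zero is regular and there are no bound states, so every solution is a scattering state. Take the data from (ii). Since $V\le0$, all terms of the Neumann series are nonnegative. For $|x|\le1$ and $10\le t\le R$, we get
\[
u(t,x)\ge\int_{|x-x'|<t}\frac{|V(x')|}{4\pi|x-x'|}\,dx'\gtrsim\epsilon\log\log t .
\]
The left side of \eqref{rev} with $z=0$ is then $\gtrsim\epsilon^2R(\log\log R)^2$, while $D^2\simeq R$.
\end{proof}

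\end{document}
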